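\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Convergence Radii and Analyticity]{Convergence Radii for
Eigenvalues and Analyticity of the Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R_n$ be the convergence radius of the perturbation series for the
$n$-th Dirichlet eigenvalue of $-d^2/dx^2+zV$ on $[0,\pi]$, where $V$ is
real and nonconstant. For analytic $V$ these radii are known to grow
quadratically. We find the exact converse. In a class containing all
piecewise $C^1$ potentials,
$$R_n\asymp n^2$$
if and only if $[0,\pi]$ splits into finitely many intervals, on each of
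which $V$ has the same distribution of values and extends to a bounded
analytic function in a rhombus. For any bounded periodic $V$, the infimum
$R_n^*$ of the radii over the translates of $V$ measures smoothness:
$R_n^*\ge cn^{1+1/s}$ exactly when $V$ is of Gevrey class $s$, and
$R_n^*/(n\log n)\to\infty$ exactly when $V\in C^\infty$.
\end{abstract}

\maketitle

\section{Introduction}

The work of J. Meixner and F. W. Sch\"afke \cite{MS} and of C. Bender and
T. Wu \cite{BW} showed that perturbation series are governed by the
complex couplings at which energy levels meet. For high levels these
couplings can lie much farther from the origin than general perturbation
theory predicts. In this paper we determine for which potentials this
happens.

We study the problem
\begin{equation}\label{main}
-y''+zV(x)y=Ey,\qquad y(0)=y(\pi)=0,
\end{equation}
where $V$ is real, bounded and not almost everywhere constant. After
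rescaling $z$ we may, and shall, assume that $|V|\le1$. In the basis
$\sin kx$ this is a matrix family $L+zB$ with $L_{kk}=k^2$. The matrix $B$
is tri--diagonal in the Mathieu case $V=\cos x$.

Let $E_n(z)$ be the eigenvalue that is analytic near $z=0$ and equals $n^2$
there, and let $R_n$ be the convergence radius of its Taylor series. Denote
by $y_n(x,z)$ the solution of the equation in \eqref{main} with
$E=E_n(z)$, $y(0)=0$, $y'(0)=1$. By the identity theorem,
$y_n(\pi,z)=0$ for all $|z|<R_n$. So $E_n(z)$ remains an eigenvalue in this
disc, and for real $z$ it is the $n$-th one. Moreover
$y_n'(\pi,z)\ne0$, and therefore
\begin{equation}\label{kappa}
\kappa_n(z)=\log\big((-1)^ny_n'(\pi,z)\big),\qquad \kappa_n(0)=0,
\end{equation}
is analytic in the same disc. The pairs $(E_n,\kappa_n)$ are the spectral
coordinates of J. P\"oschel and E. Trubowitz \cite{PT}.

Below, $C$ and $c$ are positive constants which may depend on $V$ and may
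change from line to line. They do not depend on $n$ or on the variables.

\begin{prop}\label{basic}
We have $R_n\le Cn^2$, and
\begin{equation}\label{apriori}
|E_n(z)-n^2|\le4|z|,\qquad |\kappa_n(z)|\le 20\pi|z|/n
\qquad\text{if }|z|<R_n/4.
\end{equation}
\end{prop}

\begin{proof}
Multiplying \eqref{main} by $\bar y$ and integrating, we get
$|\im E_n(z)|\le|z|$. The Borel--Carath\'eodory inequality
$|f(z)|\le2\max_{|\zeta|=2|z|}\re f(\zeta)$, valid when $f(0)=0$, gives the
first bound in \eqref{apriori}, even for $|z|<R_n/2$. Next, for
$N=(n^2|y|^2+|y'|^2)^{1/2}$ differentiation shows that
\begin{equation}\label{gron}
y''+n^2y=qy+g\quad\Longrightarrow\quad N'\le|q|N/n+|g|.
\end{equation}
For $y_n$ we have $g=0$ and $q=zV-E_n+n^2$, so $|q|\le5|z|$. Hence
$\re\kappa_n\le5\pi|z|/n$, and the second bound follows in the same way.

Suppose that $R_n/n^2\to\infty$ along a subsequence. By \eqref{apriori} and
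the theorems of Montel and Liouville, a further subsequence of
$f_n(\zeta)=n^{-2}E_n(n^2\zeta)$ tends to a linear function $1+b\zeta$,
$b\in\mathbb R$. For small real $\zeta$, the number $n^2$ is the $n$-th
Dirichlet eigenvalue $\lambda_n$ of $-y''=\lambda wy$ with
$w=f_n(\zeta)-\zeta V$. The eigenvalues are monotone in $w$, and for a fixed
positive integrable weight $\sqrt{\lambda_n}/n\to\pi/\int_0^\pi\sqrt w\,dx$
(see \cite{AM}). Thus $\int_0^\pi\sqrt{1+\zeta(b-V)}\,dx=\pi$ for small real
$\zeta$. The coefficient of $\zeta^2$ gives $V=b$ a.e., a contradiction.
\end{proof}

The bound on $E_n$ through its imaginary part is the idea of Meixner and
Sch\"afke, who obtained $R_n\le Cn^2$ in the Mathieu case. P. Djakov and
B. Mityagin \cite[Proposition 38]{DM09} applied their scheme to cosine
series whose coefficients are summable and $o(1/k)$.

From below, general perturbation theory \cite{Kato} gives only $R_n\ge cn$.
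Meixner and Sch\"afke conjectured that $n^2$ is the true order for the
Mathieu equation. H. Volkmer \cite{V96} proved this, and showed more
generally that $R_n\ge cn^2$ if $V$ is analytic on $[0,\pi]$; see also
\cite{V98,V00}. J. Adduci, Djakov and Mityagin \cite{ADM} considered
tri--diagonal matrices $B$ with off--diagonal entries $b_k$ of size
$k^\alpha$. They conjectured the order $n^{2-\alpha}$ for $b_k=k^\alpha$,
and proved that the order is only $n^{1-\alpha}$ for
$b_k=(2+(-1)^k)k^\alpha$, $0\le\alpha<1$.

Which property of a perturbation is responsible for the extra factor $n$?
We answer this question for the problem \eqref{main}.

Call $a\in[0,\pi]$ \emph{balanced} if
\begin{equation}\label{bal}
\int_0^aV^k\,dx=\frac a\pi\int_0^\pi V^k\,dx,\qquad k=1,2,\dots.
\end{equation}
For $0<a<\pi$ this means that the values of $V$ have the same probability
distribution on $[0,a]$ as on $[a,\pi]$. Suppose that $V$ has bounded
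variation. We then always take it right--continuous on $[0,\pi)$ and
continuous at $\pi$. The set $Z$ of balanced points is finite
(Lemma~\ref{move}), and we write
$$Z=\{0=x_0<x_1<\dots<x_m=\pi\},\qquad I_j=(x_{j-1},x_j).$$
Typically $Z=\{0,\pi\}$; this is so, for instance, if $V$ is monotone. At
the points of $Z$, and only there, we impose a one--sided H\"older
condition: for some $\gamma\in(0,1]$,
\begin{equation}\label{hold}
|V(x_j\pm h)-V(x_j\pm0)|\le Ch^\gamma
\qquad (h>0,\ x_j\pm h\in[0,\pi]).
\end{equation}
Every piecewise $C^1$ function, with or without jumps, satisfies these
assumptions. For $0<\beta\le1$ consider the rhombi
$$\Omega_j(\beta)=\{x\in\mathbb C:\
|\im x|<\beta\min(\re x-x_{j-1},\,x_j-\re x)\}.$$
Our main result is the following criterion.

\begin{thm}\label{A}
Let $V$ have bounded variation and satisfy \eqref{hold}. Then the following
are equivalent:

(i) $R_n\asymp n^2$;

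(ii) there is $\beta>0$ such that, for each $j$, the restriction of $V$ to
$I_j$ extends to a bounded analytic function in $\Omega_j(\beta)$.
\end{thm}

Our second theorem assumes no regularity at all and covers the growth rates
between $n\log n$ and $n^2$. Extend $V$ to a $\pi$-periodic function, with
Fourier series $\sum v_ke^{2ikx}$. Let $R_n(a)$ be the radius for the
potential $V(x+a)$, and put $R_n^*=\inf_aR_n(a)$.

\begin{thm}\label{B}
For every real, bounded, nonconstant $\pi$-periodic $V$,
\begin{equation}\label{four}
|v_n|\le C\exp(-cR_n^*/n),\qquad n\ge1.
\end{equation}
This estimate is sharp in the following sense.

(a) Let $\Lambda(n)>0$ be nondecreasing, with $\Lambda(n)/n$ nonincreasing
and $\Lambda(n)/\log n\to\infty$. Then $\liminf R_n^*/(n\Lambda(n))>0$ if
and only if $v_n=O(e^{-c\Lambda(n)})$ for some $c>0$.

(b) $R_n^*/(n\log n)\to\infty$ if and only if $V$ coincides a.e.\ with a
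$C^\infty$ function on $\mathbb R$.
\end{thm}

The choice $\Lambda(n)=n^{1/s}$ characterizes the Gevrey class of order
$s\ge1$, and $s=1$ gives the analytic potentials. So convergence radii
measure smoothness just as spectral gaps do in the theorems of H. Hochstadt
\cite{Ho}, Trubowitz \cite{Tr}, and Djakov and Mityagin \cite{DM06}.

The lower bounds for the radii in both theorems extend Volkmer's result, and
they use the classical Liouville transformation in the complex domain. The
main contribution is in the converse statements. The closest earlier converse
that we know is due to Kh. Ishkin \cite{I13,I17}. He considered a single
Sturm--Liouville operator on a curve and related the localization of its
spectrum near a ray to meromorphic continuation of the potential.

Section \ref{S2} contains preliminary estimates, and Section \ref{S3} the
lower bounds. The implication (i)$\Rightarrow$(ii) is proved in Section
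\ref{S4}. Its starting point is that (i) continues not only the eigenvalues
but also the numbers $\kappa_n$, and thus a complete set of spectral data,
to complex couplings. Solving the inverse problem, we continue the Liouville
change of variables, and with it the potential. In Section \ref{S5} we
deduce \eqref{four} from Jensen's formula by counting the nodes of an
eigenfunction that pass through a fixed point.

\section{Bounds for solutions}\label{S2}

We shall use three standard facts about analytic functions. We write
$D(a,r)$ for the open disc with center $a$ and radius $r$.

\begin{lem}\label{tools}
(a) If $f$ is analytic in $D(0,r)$, $|f|\le A$ there, and $|f|\le a\le A$ on
$(-r,r)$, then $|f(t)|\le a(A/a)^{2|\im t|/r}$ for $|t|\le r/2$.

(b) If $g$ is analytic in $D(0,r)$, $g(0)=0$, $|g|\le Ar$ and
$|g'(0)|\ge A/K$ with $K\ge1$, then $g$ has an analytic inverse on
$D(0,Ar/(6K^2))$ which vanishes at $0$.

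(c) There is an absolute constant $\eps_0>0$ with the following property.
If $n\in\mathbb Z$, and $S$ is analytic with
$|S(\omega)-\sin\pi\omega|\le\eps\le\eps_0$ for $|\omega-n|\le1/2$, then $S$
has exactly one zero in this disc. This zero is $n+O(\eps)$ and lies in
$D(n,1/4)$, where $|S'|\ge1$.
\end{lem}

\begin{proof}
Part (a) is the two constants theorem, since the harmonic measure of the arc
in the upper half--disc is
$\frac2\pi\arctan\frac{2r\im t}{r^2-|t|^2}\le2\im t/r$. In (b), on the circle
$|t|=r/(4K)$ we have $|g'(0)t|\ge Ar/(4K^2)$ and
$|g(t)-g'(0)t|\le Ar/(12K^2)$, so Rouch\'e's theorem applies. Part (c)
follows from Rouch\'e's theorem and Cauchy's inequality.
\end{proof}

It is convenient to use $t=z/E$ as the parameter. For $|t|\le1/2$ put
\begin{gather}
T(t)=\frac1\pi\int_0^\pi\sqrt{1-tV(x)}\,dx,\qquad
p(x,t)=\frac{\sqrt{1-tV(x)}}{T(t)},\label{defp}\\
\phi(x,t)=\int_0^xp(u,t)\,du.\notag
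\end{gather}
The substitution
\begin{equation}\label{subst}
E=\omega^2/T(t)^2,\qquad z=tE
\end{equation}
turns the equation in \eqref{main} into
\begin{equation}\label{string}
y''+\omega^2p(x,t)^2y=0.
\end{equation}
For its solution with $y(0)=0$, $y'(0)=1$ we set
$$S(\omega,t)=\omega y(\pi),\qquad H(\omega,t)=y'(\pi).$$
No Taylor coefficient of $\sqrt{1-t}$ is zero. Hence \eqref{bal} says
precisely that
\begin{equation}\label{fix}
\phi(a,t)=a\quad\text{for all }t.
\end{equation}
The next lemma shows how fast the other points move with $t$. We put
$d(x)=\dist(x,Z)$, and subscripts $x,t,\xi$ denote partial derivatives.

\begin{lem}\label{move}
If $V$ has bounded variation, then $Z$ is finite. For each $\tau\in(0,1/2)$
there are a finite set $\mathcal T\subset(0,\tau)$ and $c>0$ such that
$$\max_{t\in\mathcal T}|\phi_t(x,t)|\ge c\,d(x),\qquad 0\le x\le\pi.$$
\end{lem}

\begin{proof}
For real $v$ the function $\sqrt{1-tv}/T(t)$ is not constant. Otherwise $V$
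and $V^2$ would have means $v$ and $v^2$, and $V$ would be constant. So for
$a\in Z$ we can choose $t_0\in(0,\tau)$ with $p_t(a\pm0,t_0)\ne0$ (only one
sign is needed at an endpoint). By \eqref{fix},
$\phi_t(x,t_0)=\int_a^xp_t(u,t_0)\,du$, and hence
$|\phi_t(x,t_0)|\ge c|x-a|$ near $a$. In particular, all points of the
closed set $Z$ are isolated. If $a\notin Z$, then $\phi_t(a,t_0)\ne0$ for
some $t_0\in(0,\tau)$, and $|\phi_t(x,t_0)|\ge c$ near $a$. The claim follows
by compactness.
\end{proof}

Suppose that $x=X(\xi)$, $0\le\xi\le\pi$, is a real or complex path from $0$
to $\pi$ along which $\phi(x,t)=\xi$. Let $P(\xi)=p(X(\xi),t)$. Then
$Y_1=\omega y(X)$ and $Y_2=y'(X)$ satisfy
\begin{equation}\label{sys}
Y_1'=\omega Y_2/P,\qquad Y_2'=-\omega PY_1,\qquad Y_1(0)=0,\quad Y_2(0)=1.
\end{equation}

\begin{lem}\label{wkb}
If $P$ is a complex function with
$\nu:=\sup|P-1|+\operatorname{Var}P\le1/2$, then the solution of \eqref{sys}
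satisfies
$$|Y_1(\xi)-\sin\omega\xi|+|Y_2(\xi)-\cos\omega\xi|
\le4\nu e^{\xi|\im\omega|}.$$
\end{lem}

\begin{proof}
We may take $P$ right--continuous. Since
$d(PY_1)=\omega Y_2\,d\xi+Y_1\,dP$, variation of constants gives
\begin{align*}
P(\xi)Y_1(\xi)&=\sin\omega\xi+\int_{(0,\xi]}\cos\omega(\xi-u)\,Y_1(u)\,dP(u),\\
Y_2(\xi)&=\cos\omega\xi-\int_{(0,\xi]}\sin\omega(\xi-u)\,Y_1(u)\,dP(u).
\end{align*}
By the first identity, $M=\sup|Y_1(\xi)|e^{-\xi|\im\omega|}$ satisfies
$M\le1+\nu M$. So $M\le2$, and the two identities give the claim.
\end{proof}

\section{A lower bound for $R_n$}\label{S3}

We first reduce the problem to an estimate at complex $t$.

\begin{lem}\label{radius}
Let $T$ be any analytic function in $D(0,\tau)$ with $T(0)=1$ and
$|T-1|\le1/2$. Let $y$ solve $-y''+zVy=Ey$, $y(0)=0$, $y'(0)=1$, with $E,z$
given by \eqref{subst}. If
$$|\omega y(\pi)-\sin\pi\omega|\le\eps_0\qquad
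\text{for }|\omega-n|\le1/2,\ |t|<\tau,$$
then $R_n\ge c\tau n^2$ with an absolute constant $c$.
\end{lem}

\begin{proof}
Lemma \ref{tools}(c) gives a simple zero $\omega(t)$ of $y(\pi)$, which is
analytic in $D(0,\tau)$. For $\lambda(t)=\omega(t)^2/T(t)^2$ we have
$\lambda(0)=n^2$ and $|\lambda|\le9n^2$. By Lemma \ref{tools}(b), the map
$z=t\lambda(t)$ has an analytic inverse $t(z)$ for $|z|<c\tau n^2$. The
function $\lambda(t(z))$ is an eigenvalue of \eqref{main}, so it continues
$E_n(z)$ to this disc.
\end{proof}

\begin{lem}\label{path}
Let $0=x_0<\dots<x_m=\pi$ be balanced points of a potential $U$. Suppose
that $U$ extends analytically to each of the corresponding rhombi
$\Omega_j(\beta)$, with
$$|U(x)|\le K,\qquad |U'(x)|\le K\dist(x,\{x_{j-1},x_j\})^{\mu-1},
\qquad 0<\mu\le1.$$
Then the function $S$ constructed from $U$ satisfies
$$|S(\omega,t)-\sin\pi\omega|\le C|t|e^{\pi|\im\omega|}
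\qquad\text{for complex }|t|\le c\beta,$$
where $c$ and $C$ depend only on $K,\mu,m$.
\end{lem}

\begin{proof}
Define $p$ and $\phi$ with $U$ in place of $V$. If $c$ is small, then
$|p-1|\le C|t|\le\beta/8$ in $\Omega_j(\beta)$. This domain is convex, so
$\phi(\cdot,t)$ is univalent in it. By \eqref{fix}, $\phi$ fixes the vertices
$x_{j-1}$ and $x_j$.

Let $\xi\in(x_{j-1},x_j)$ be at distance $d$ from the nearer of these
vertices. The disc $|x-\xi|\le\beta d/4$ lies in $\Omega_j(\beta)$, and on it
$$|\phi(x,t)-x|\le\frac\beta8\cdot\frac{5d}4<\frac{\beta d}4.$$
By Rouch\'e's theorem the disc contains a point $X(\xi)$ with
$\phi(X(\xi),t)=\xi$. These points form a path from $x_{j-1}$ to $x_j$, and
$X'=1/P$. Along it $|P'|\le C|t|d^{\mu-1}$, and the jumps of $P$ at the points
$x_j$ are $O(t)$. Thus $\nu\le C|t|$.

Since $p$ is bounded, the solution $y$ of \eqref{string} and its derivative
extend from $[x_{j-1},x_j]$ to functions analytic in the rhombus and
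continuous on its closure. So we may integrate \eqref{string} along our
path, and Lemma~\ref{wkb} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}, (ii)$\Rightarrow$(i)]
Let $a\in I_j$ and $d=d(a)$, and let $v$ be the limit of $V|_{I_j}$ at the
nearer end of $I_j$. The function $V-v$ is bounded in $D(a,\beta d/2)$, and by
\eqref{hold} it is $O(d^\gamma)$ on the real diameter. By Lemma
\ref{tools}(a) it is $O(d^{\gamma/2})$ in $D(a,\beta d/8)$. Hence
$|V'|\le Cd^{\gamma/2-1}$ in $D(a,\beta d/16)$. So Lemma \ref{path} applies
to $V$ in the rhombi $\Omega_j(\beta/16)$, and Lemma \ref{radius} gives
$R_n\ge cn^2$. The opposite inequality is in Proposition~\ref{basic}.
\end{proof}

For periodic potentials we combine the same argument with an approximation.

\begin{prop}\label{lower}
If $1\le\sigma\le n$ and
\begin{equation}\label{weight}
\sum_{k\in\mathbb Z}(1+|k|)\,|v_k|\,e^{\sigma\min(|k|/n,\,1)}\le K,
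\end{equation}
then $R_n^*\ge cn\sigma$, where $c$ depends only on $K$.
\end{prop}

\begin{proof}
All constants in this proof depend only on $K$. Since \eqref{weight} is
invariant under translations, it is enough to estimate $R_n$. Let
$U=\sum_{|k|\le n}v_ke^{2ikx}$. Then $|V-U|\le Ke^{-\sigma}$ a.e.\ on
$\mathbb R$, while $|U|\le K$ and $|U'|\le2K$ for $|\im x|\le\sigma/(2n)$.
Thus Lemma \ref{path} applies to $U$ with $m=\mu=1$ and
$\beta=\sigma/(\pi n)$.

Construct $T$ from $U$. Let $|\omega-n|\le1/2$ and $|t|<\eps\sigma/n$, with
$\eps$ small, and define $E,z$ by \eqref{subst}. Let $y_U$ and $y_V$ be the
solutions with $y(0)=0$, $y'(0)=1$ for the two potentials. By Lemma
\ref{path},
$$|\omega y_U(\pi)-\sin\pi\omega|\le C\eps.$$
We have $|z|\le C\eps n\sigma$ and $|E-n^2|\le Cn(1+\eps\sigma)$. Apply
\eqref{gron} first to $y_U$, and then to $y_V-y_U$ with $g=z(V-U)y_U$. This
gives
$$n|y_V(\pi)-y_U(\pi)|\le C\eps\sigma e^{-\sigma+C\eps\sigma}\le C\eps.$$
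For small $\eps$, Lemma \ref{radius} applies with $\tau=\eps\sigma/n$.
\end{proof}

\section{Analytic continuation of the potential}\label{S4}

In this section $V$ has bounded variation. For small real $t$ we have
$1/2\le p\le2$, so $\phi(\cdot,t)$ is a bi--Lipschitz map of $[0,\pi]$ onto
itself. Let $X(\cdot,t)$ be its inverse. Lemma \ref{wkb} applies on this real
path with $\nu\le C|t|$, and gives
\begin{equation}\label{real}
|S(\omega,t)-\sin\pi\omega|+|H(\omega,t)-\cos\pi\omega|
\le C|t|e^{\pi|\im\omega|}.
\end{equation}
Hence $|S|\ge ce^{\pi|\im\omega|}$ outside the discs $D(n,1/4)$,
$n\in\mathbb Z$. Each of these discs contains exactly one zero $\omega_n(t)$
of $S$, and this zero is real. Define real numbers $\delta_n,\eta_n$ by
$$\omega_n(t)=n+\delta_n(t),\qquad H(\omega_n(t),t)=(-1)^ne^{\eta_n(t)}.$$
Then $\delta_0=\eta_0=0$, $\delta_{-n}=-\delta_n$ and $\eta_{-n}=\eta_n$. We
regard $\Gamma(t)=(\delta_n(t),\eta_n(t))_{n\in\mathbb Z}$ as an element of
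$\ell^\infty(\mathbb Z,\mathbb C^2)$. By \eqref{real},
\begin{equation}\label{Greal}
\|\Gamma(t)\|\le C|t|\qquad\text{for small real }t.
\end{equation}

Our first step is a formula that recovers $X$ from $\Gamma$ and makes sense
for complex data. We denote by $\Gamma^N$ the sequence obtained from $\Gamma$
by replacing the terms with $|n|>N$ by zero.

\begin{lem}\label{inverse}
There are $\eps_1>0$ and analytic functions $\mathcal X_\xi$, $0\le\xi\le\pi$,
on the ball $\|\Gamma\|<\eps_1$ of $\ell^\infty(\mathbb Z,\mathbb C^2)$,
bounded uniformly in $\xi$, such that for small real $t$
$$X(\xi,t)=\mathcal X_\xi(\Gamma(t)),\qquad
|X(\xi,t)-\mathcal X_\xi(\Gamma^N(t))|\le CN^{-1/2}.$$
\end{lem}

\begin{proof}
For an arbitrary $\Gamma=(\delta_n,\eta_n)$ define an operator
$A_\xi(\Gamma)$ from $\ell^2(\mathbb Z)$ to
$L^2(-\xi,\xi)\oplus L^2(\xi-\pi,\pi-\xi)$ by
$$A_\xi(\Gamma)b=\Big(\sum_nb_ne^{i(n+\delta_n)u},\
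\sum_n(-1)^ne^{\eta_n}b_ne^{i(n+\delta_n)u}\Big).$$
For $\Gamma=0$ the components are the restrictions of $\sum b_ne^{inu}$ to
$(-\xi,\xi)$ and, after a shift by $\pi$, to $(\xi,2\pi-\xi)$. So
$A_\xi(0)/\sqrt{2\pi}$ is unitary. As in \cite{DE}, expand $e^{i\delta_nu}$
and $e^{\eta_n}$ in power series and apply Parseval's identity to each term.
This shows that $A_\xi$ is an entire operator function of $\Gamma$, and that
$\|A_\xi(\Gamma)-A_\xi(0)\|\le C\|\Gamma\|$ for $\|\Gamma\|\le1$, with an
absolute constant. Hence $A_\xi(\Gamma)^{-1}$ is analytic and uniformly
bounded in a ball $\|\Gamma\|<\eps_1$. We put
$$\mathcal X_\xi(\Gamma)=\pi(1-b_0),\qquad\text{where }
b=A_\xi(\Gamma)^{-1}(0,1).$$

Now let $t$ be real and $x=X(\xi,t)$. Let $y_-(\omega)$ and $y_+(\omega)$ be
the values at $x$ of the solutions of \eqref{string} with $y(0)=0$, $y'(0)=1$
and with $y(\pi)=0$, $y'(\pi)=-1$, respectively. Lemma \ref{wkb}, applied from
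each end of the interval, gives
$$|\omega y_-(\omega)|\le Ce^{\xi|\im\omega|},\qquad
|\omega y_+(\omega)|\le Ce^{(\pi-\xi)|\im\omega|}.$$
So the residues $b_n^\pm$ of $y_\pm/S$ at $\omega_n$ are $O(1/(1+|n|))$. If
$|u|<\xi$, then on the circle $|\omega|=N+1/2$
$$|e^{i\omega u}y_+/S|\le CN^{-1}e^{-(\xi-|u|)|\im\omega|},$$
and the integral over this circle tends to zero. The same holds for $y_-$ if
$|u|<\pi-\xi$. Therefore
\begin{equation}\label{res}
\sum_nb_n^+e^{i\omega_nu}=0\ \ (|u|<\xi),\qquad
\sum_nb_n^-e^{i\omega_nu}=0\ \ (|u|<\pi-\xi),
\end{equation}
where the series also converge in $L^2$. For $n\ne0$ the two solutions are
proportional, and comparing their derivatives at $\pi$ we find
$b_n^-=-(-1)^ne^{\eta_n}b_n^+$. For $\omega=0$ they are linear functions, and
we find $b_0^-=x/\pi$, $b_0^+=1-x/\pi$. Thus \eqref{res} says that
$A_\xi(\Gamma(t))b^+=(0,1)$, and so $\mathcal X_\xi(\Gamma(t))=x$.

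Finally, $(A_\xi(\Gamma^N(t))-A_\xi(\Gamma(t)))b^+$ involves only the $b_n^+$
with $|n|>N$. Its norm is therefore $O(N^{-1/2})$. Applying
$A_\xi(\Gamma^N(t))^{-1}$, we obtain the second assertion.
\end{proof}

For the rest of this section we assume that
\begin{equation}\label{hyp}
R_n\ge\rho n^2\quad\text{for all }n,\qquad 0<\rho\le1.
\end{equation}
By \eqref{apriori}, $|E_n(z)-n^2|\le n^2/2$ for $|z|\le\rho n^2/8$. By
Rouch\'e's theorem, for $|t|<\rho/12$ the equation $z=tE_n(z)$ has exactly one
root $z_n(t)$ in this disc, and it is analytic in $t$. The function
$T(t)\sqrt{E_n(z_n(t))}$ is a zero of $S(\cdot,t)$ and equals $n$ at $t=0$.
By continuity, on a real interval $(-r,r)$ independent of $n$,
$$\omega_n(t)=T(t)\sqrt{E_n(z_n(t))},\qquad \eta_n(t)=\kappa_n(z_n(t)).$$
These formulas continue $\delta_n$ and $\eta_n$ to $D(0,r)$. By
\eqref{apriori} and Schwarz's lemma,
\begin{equation}\label{crude}
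|\delta_n(t)|+|\eta_n(t)|\le Cn|t|,\qquad |t|<r,\quad n\ge1.
\end{equation}
Applying Lemma \ref{tools}(a) to $\delta_n/t$ and $\eta_n/t$, and using
\eqref{Greal}, we improve this to
\begin{equation}\label{interp}
|\delta_n(t)|+|\eta_n(t)|\le C|t|\,n^{2|\im t|/r},\qquad |t|\le r/2.
\end{equation}
This does not yet put $\Gamma(t)$ in $\ell^\infty$ for any nonreal $t$. It is
enough, however, to prove that $V$ is smooth.

\begin{lem}\label{smooth}
Under the assumption \eqref{hyp}, $V$ is $C^\infty$ on each $I_j$. If
\eqref{hold} holds as well, then with $\mu=\gamma/4$
\begin{equation}\label{conormal}
|V'(x)|\le Cd(x)^{\mu-1},\qquad |V''(x)|\le Cd(x)^{-3}.
\end{equation}
\end{lem}

\begin{proof}
Fix a small $\tau>0$, and let $t_0\in[-\tau,\tau]$ and $N\ge3$. By
\eqref{interp}, $\|\Gamma^N(t)\|\le C\tau<\eps_1$ in $D(t_0,\tau/\log N)$. So
$X_N(t)=\mathcal X_\xi(\Gamma^N(t))$ is analytic and uniformly bounded in this
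disc. By Lemma \ref{inverse}, $X_{2N}-X_N=O(N^{-1/2})$ for real $t$. By Lemma
\ref{tools}(a), this difference is $O(N^{-1/4})$ in
$D(t_0,\tau/(4\log2N))$. Its $k$-th derivative at $t_0$ is therefore at most
$C_kN^{-1/4}\log^kN$. Summing over $N=4,8,16,\dots$, we see that
$X(\xi,\cdot)$ is $C^\infty$ and
\begin{equation}\label{Xk}
|\partial_t^kX(\xi,t)|\le C_k,\qquad |t|\le\tau,\quad 0\le\xi\le\pi.
\end{equation}

Let $a\notin Z$ and $d=d(a)$, and let $x_*\in Z$ be a point nearest to $a$.
By Lemma \ref{move}, choose $t_0\in\mathcal T$ with $|\phi_t(a,t_0)|\ge cd$.
Put $\xi=\phi(a,t_0)$ and $g(t)=X(\xi,t)$, so that $g(t_0)=a$. Since
$\phi(g(t),t)=\xi$ and $\phi_t$ is continuous,
$$\phi(g(t'),t)-\phi(g(t),t)=-(t'-t)\big(\phi_t(g(t),t)+o(1)\big),
\qquad t'\to t.$$
As $p\le2$, this gives
\begin{equation}\label{speed}
|g'(t_0)|\ge cd.
\end{equation}
So $g$ is a diffeomorphism near $t_0$. For $t$ near $t_0$ the same relation
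shows that $\phi(\cdot,t)$ is differentiable at $g(t)$. Its one--sided
derivatives are $p(g(t)\pm0,t)$, and $t\neq0$. Hence $V$ is continuous near
$a$. With $F(t)=p(g(t),t)$ and $W(t)=V(g(t))$ we have
\begin{equation}\label{FW}
Fg'+\phi_t(g,t)=0,\qquad W=(1-T^2F^2)/t.
\end{equation}
If $V\in C^k$ near $a$, then $\phi_t\in C^{k+1}$. By \eqref{FW}, the functions
$F$, $W$ and $V=W\circ g^{-1}$ are then $C^{k+1}$. So $V$ is $C^\infty$
near $a$.

We now estimate the derivatives. The map $X(\cdot,t)$ is Lipschitz and fixes
$x_*$, so $|g-x_*|\le Cd$ on $[-\tau,\tau]$. We use \eqref{Xk} and the
Landau--Kolmogorov inequality on an interval,
$$\|f^{(k)}\|_\infty\le C\big(\|f\|_\infty+
\|f\|_\infty^{1-k/l}\|f^{(l)}\|_\infty^{k/l}\big),\qquad k<l,$$
with $f=g-x_*$ and large $l$. For $\eps=\gamma/8$ this gives
$|g''|+|g'''|\le Cd^{1-\eps}$. Also $\partial_t^k\phi(a,t_0)=O(d)$ for
$k\ge1$, because these derivatives vanish at $x_*$. Differentiating
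\eqref{FW}, we get
\begin{gather*}
(F'+p_t)g'+Fg''+\phi_{tt}=0,\\
\Big(F''+\frac{d}{dt}\,p_t(g,t)+p_{tt}\Big)g'+(2F'+p_t)g''+Fg'''+\phi_{ttt}=0.
\end{gather*}
Here $p_t(g,t)$ is a smooth function of $W$ and $t$, and $t_0$ belongs to a
fixed finite set of positive numbers. In view of \eqref{speed}, at $t=t_0$ the
first identity gives $F',W'=O(d^{-\eps})$, and then the second gives
$F'',W''=O(d^{-2\eps})$. Consequently
$$V'(a)=\frac{W'}{g'}=O(d^{-1-\eps}),\qquad
V''(a)=\frac{W''-V'(a)g''}{(g')^2}=O(d^{-2-2\eps}).$$
Finally, take $h=d^{1+\gamma/2}/4\le d/2$. By Taylor's formula and
\eqref{hold},
$$|V'(a)|\le\frac{|V(a+h)-V(a)|}{h}+Chd^{-2-2\eps}
\le Cd^{\gamma/2-1-2\eps}=Cd^{\mu-1}.\qedhere$$
\end{proof}

This smoothness allows us to remove the power of $n$ from \eqref{interp}.

\begin{lem}\label{bounded}
If \eqref{hyp} and \eqref{hold} hold, then $\Gamma(t)$ is an analytic function
with values in $\ell^\infty(\mathbb Z,\mathbb C^2)$ in a neighborhood of
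$t=0$.
\end{lem}

\begin{proof}
Let $t$ be small and real, let $\omega\ge1/2$, and let $y$ be a real solution
of \eqref{string}. On $I_j$ the function
$w=e^{-i\omega\phi}(p^{-1/2}y'+i\omega p^{1/2}y)$ satisfies
$$w'=-G'\,\bar w,\qquad
G(x)=\int_{x_{j-1}}^x\frac{p_x}{2p}\,e^{-2i\omega\phi}\,du.$$
By \eqref{conormal}, $\int|G'|\,dx\le C$, so $|w|\le C|w(x_{j-1}+0)|$ on
$I_j$. The set where $d(u)<h$ contributes $O(h^\mu)$ to $G$. On the remaining
interval, an integration by parts gives $O(\omega^{-1}h^{-3})$. Choosing
$h=\omega^{-1/4}$ we get $G=O(\omega^{-\mu/4})$. One more integration by
parts, in $\int G'\bar w\,dx$, yields
$$|w(x_j-0)-w(x_{j-1}+0)|\le C\omega^{-\mu/4}|w(x_{j-1}+0)|.$$
By \eqref{fix}, the increment of $\phi$ on $I_j$ is the number
$l_j=x_j-x_{j-1}$, \emph{which does not depend on $t$}. Thus the matrix that
carries $(y',\omega y)^{\top}$ from $x_{j-1}$ to $x_j$ is
$M_j+O(\omega^{-\mu/4})$, where
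$$M_j=\Pi(x_j-0)^{-1}
\begin{bmatrix}\cos\omega l_j&-\sin\omega l_j\\
\sin\omega l_j&\cos\omega l_j\end{bmatrix}\Pi(x_{j-1}+0)$$
and $\Pi=\operatorname{diag}(p^{-1/2},p^{1/2})$. Put
$(H^0,S^0)^\top=M_m\cdots M_1(1,0)^\top$. Then
\begin{equation}\label{model}
|S-S^0|+|H-H^0|\le C\omega^{-\mu/4}\qquad(t\text{ real},\ \omega\ge1/2).
\end{equation}

The functions $S^0$ and $H^0$ are analytic in $\omega$ and in small
\emph{complex} $t$. Since $\Pi$ differs from the identity by $O(t)$,
$$S^0=\sin\pi\omega+O(t),\qquad H^0=\cos\pi\omega+O(t),\qquad
|\im\omega|\le1.$$
Define $\delta_n^0(t)$ and $\eta_n^0(t)$ from $S^0,H^0$ as $\delta_n,\eta_n$
were defined from $S,H$. By Lemma \ref{tools}(c) they are analytic and
uniformly bounded in a disc $D(0,r')$, $r'\le r$. Moreover,
$|\partial_\omega S^0|\ge1$ and $|\partial_\omega H^0|\le C$ in $D(n,1/4)$. So
\eqref{model} and the mean value theorem show that $\delta_n-\delta_n^0$ and
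$\eta_n-\eta_n^0$ are $O(n^{-\mu/4})$ on $(-r',r')$. By \eqref{crude} they are
$O(n)$ in $D(0,r')$. By Lemma \ref{tools}(a) they are uniformly bounded for
$|t|\le\mu r'/16$. Hence the coordinates of $\Gamma(t)$ are analytic and
uniformly bounded in this disc, and Cauchy's inequalities finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}, (i)$\Rightarrow$(ii)]
Every $R_n$ is positive, so (i) implies \eqref{hyp}. Since $\Gamma(0)=0$,
Lemmas \ref{inverse} and \ref{bounded} continue $X(\xi,\cdot)$ analytically to
a disc $D(0,r_1)$, with $|X|\le C$. Neither $r_1$ nor $C$ depends on $\xi$.

Next we continue $X_\xi$. For $\xi\in I_j$ and $\xi+h\in\overline{I_j}$,
$h\neq0$, put
$$J_h(t)=\big(X(\xi+h,t)-X(\xi,t)\big)/h.$$
For real $t$ the map $X(\cdot,t)$ preserves $I_j$, and by \eqref{conormal} its
derivative $1/p(X,t)$ is H\"older continuous there with exponent $\mu$. Hence
$J_h-J_{h/2}$ is $O(|h|^\mu)$ for real $t$, while it is $O(1/|h|)$ in
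$D(0,r_1)$. By Lemma \ref{tools}(a),
$$|J_h(t)-J_{h/2}(t)|\le C|h|^{\mu/2},\qquad |t|<r_2:=\mu r_1/8.$$
So $J_{h/2^k}$ converges in $D(0,r_2)$ to an analytic continuation $J$ of
$X_\xi(\xi,\cdot)$, and $|J_h-J|\le C$ for every admissible $h$. The choice
$|h|=l_j/2$ shows that $|J|\le C$. If $x_*$ is an end of $I_j$, then
$X(x_*,t)\equiv x_*$, and the choice $h=x_*-\xi$ gives
\begin{equation}\label{lip}
|X(\xi,t)-x_*|\le C|\xi-x_*|,\qquad |t|<r_2.
\end{equation}
Since $J(0)=1$, there is $r_3\in(0,r_2)$, independent of $\xi$, such that
$|J-1|\le1/2$ in $D(0,r_3)$. In this disc the function
$$W(t)=\big(1-T(t)^2/J(t)^2\big)/t$$
is analytic and bounded uniformly in $\xi$. For real $t$ it equals
$V(X(\xi,t))$.

Now let $a\in I_j$ and $d=d(a)$. Lemma \ref{move} gives $t_0\in(0,r_3/2)$ with
$|\phi_t(a,t_0)|\ge cd$. Put $\xi=\phi(a,t_0)$ and $g=X(\xi,\cdot)$. Then
$g(t_0)=a$, and $|g'(t_0)|\ge cd$ as in \eqref{speed}. By \eqref{lip},
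$|g-a|\le Cd$ in $D(t_0,r_3/2)$. By Lemma \ref{tools}(b), $g$ has an analytic
inverse on $D(a,\beta d)$, with $\beta\in(0,1)$ independent of $a$. This
inverse is real on the real diameter. Therefore $W\circ g^{-1}$ is an analytic
continuation of $V$ to $D(a,\beta d)$, bounded uniformly in $a$.

If two of these discs meet, their intersection is convex and contains a real
interval, so the two continuations agree. The discs with $a\in I_j$ cover
$\Omega_j(\beta)$. Theorem \ref{A} is proved.
\end{proof}

\section{An upper bound for $|v_n|$}\label{S5}

Here $V$ is bounded and $\pi$-periodic, with no further regularity. Put
$$Q(a)=\int_0^a(V-v_0)\,dx.$$
This function is continuous and not identically zero. The following estimate
uses only two translates of $V$ and a single index $n$.

\begin{prop}\label{two}
Let $I\subset(0,\pi)$ be a closed interval on which $Q\neq0$. There are
$C,c>0$ such that, for all $a\in I$ and all sufficiently large $n$,
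$$|v_n\sin na|\le Ce^{-cR/n},\qquad R=\min(R_n(0),R_n(a)).$$
\end{prop}

\begin{proof}
The first order terms of perturbation theory are
$$E_n'(0)=v_0-\frac1\pi\int_0^\pi V\cos2nx\,dx,\qquad
\kappa_n'(0)=\frac1{2n}\int_0^\pi V\sin2nx\,dx.$$
The second formula comes from
$e^{\kappa_n}=1+\int_0^\pi q\,y_n\cos nx\,dx$, where $q=zV-E_n+n^2$. Thus
$$\Psi_0(z)=E_n(z)-n^2+\frac{2in}\pi\kappa_n(z)$$
has $\Psi_0'(0)=v_0-v_n$. Let $\Psi_a$ be the same function for $V(x+a)$, and
put $f(z)=(\Psi_a(z)-\Psi_0(z))/z$. By \eqref{apriori},
\begin{equation}\label{f0}
f(0)=v_n(1-e^{2ina}),\qquad |f(z)|\le88\quad\text{for }|z|<R/4.
\end{equation}

We claim that $f(z)=0$ whenever $0<z<R/4$ and $y_n(a,z)=0$. Indeed, on the
whole line
$$y_n(x+\pi,z)=(-1)^ne^{\kappa_n(z)}y_n(x,z).$$
So $y_n(x+a,z)$ is a Dirichlet eigenfunction for $V(x+a)$. It has the same
eigenvalue, the same multiplier, and the same number $n$ of zeros per period.
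Since $\kappa_n$ is real for real $z$, we get $\Psi_a(z)=\Psi_0(z)$.

To count such $z$ we use the Pr\"ufer angle $\theta(x,z)$, the continuous
argument of $y_n'+iny_n$ with $\theta(0,z)=0$. It satisfies
$\theta'=n-(q/n)\sin^2\theta$ and $\theta(\pi,z)=n\pi$. Hence
\begin{equation}\label{pruf}
\theta(x,z)=nx-\frac1{2n}\int_0^xq\,du+\frac1{2n}\int_0^xq\cos2\theta\,du.
\end{equation}
Let $0\le z\le\rho:=\min(R/10,\eps n^2)$, where $\eps\le1/5$. Then
$|q|\le5z$, so $|1-\theta'/n|\le5\eps$. Write
$$\cos2\theta=\frac{(\sin2\theta)'}{2n}
+\Big(1-\frac{\theta'}n\Big)\cos2\theta.$$
The first term is bounded by $2$ and has a primitive bounded by $1/(2n)$.
Approximating $V$ in $L^1$ by smooth functions, we see that both
$\int_0^x\cos2\theta\,du$ and $\int_0^xV\cos2\theta\,du$ are at most
$5\pi\eps+o(1)$ in modulus as $n\to\infty$, uniformly in $x$ and $z$. From
\eqref{pruf} at $x=a$ subtract $a/\pi$ times \eqref{pruf} at $x=\pi$. This
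gives
$$\Big|\theta(a,z)-na+\frac{zQ(a)}{2n}\Big|
\le\frac zn\big(25\pi\eps+o(1)\big).$$
Fix $\eps$ small in terms of $\min_I|Q|$. Then for large $n$
$$|\theta(a,\rho)-\theta(a,0)|\ge\rho|Q(a)|/(4n).$$
So $\theta(a,z)$ is a multiple of $\pi$ at no fewer than $c\rho/n-1$ points of
$(0,\rho]$, and each of them is a zero of $f$. Jensen's formula in
$D(0,2\rho)$ and \eqref{f0} now give
$$2|v_n\sin na|=|f(0)|\le88\cdot2^{\,1-c\rho/n}.$$
By Proposition \ref{basic}, $R\le Cn^2$. Hence $\rho\ge cR$, and the proof is
complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Fix an interval $I$ of positive length as in Proposition \ref{two}. For large
$n$ it contains a point $a$ with $|\sin na|=1$. This proves \eqref{four} for
large $n$, and hence, with a larger $C$, for all $n$. The ``only if'' parts of
(a) and (b) follow at once.

Suppose that $v_n=O(e^{-c\Lambda(n)})$. Take $\sigma=c'\Lambda(n)$, where
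$c'=\min(c/2,1/\Lambda(1))$. Then $1\le\sigma\le n$ for large $n$, and
$\sigma\min(|k|/n,1)\le c'\Lambda(|k|)$ for $k\neq0$. Since
$\Lambda(k)/\log k\to\infty$, condition \eqref{weight} holds with $K$
independent of $n$. Proposition \ref{lower} completes the proof of (a).

Suppose that $V\in C^\infty$. Fix $A>0$ and take $\sigma=A\log n$. For
$n\ge3$ we have $\sigma\min(|k|/n,1)\le A\log(3+|k|)$. By dominated
convergence, the sum in \eqref{weight} tends to $\sum(1+|k|)|v_k|$ as
$n\to\infty$. So $\liminf R_n^*/(n\log n)\ge cA$ with $c$ independent of $A$.
This proves (b).
\end{proof}

\section{General discussion}

We end with examples and with the questions that the proofs leave open.

1. {\it Singularities compatible with $R_n\asymp n^2$.} The literal converse
of Volkmer's theorem is false. The potential $\sqrt x$ satisfies condition
(ii) of Theorem \ref{A}. So does the tent function
$$V(x)=\min\Big(\frac xa,\ \frac{\pi-x}{\pi-a}\Big),\qquad 0<a<\pi,$$
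because its values are uniformly distributed on both sides of $a$. On the
other hand, the corner of $V=|x-a|$, $0<a<\pi$, is balanced only for
$a=\pi/2$. For this potential $R_n\asymp n^2$ if and only if $a=\pi/2$.

2. {\it Potentials with $\liminf R_n/n^2=0$.} A potential that satisfies (ii)
and is constant on some interval is constant on a whole $I_j$. By \eqref{bal}
it is then constant everywhere. So quadratic growth fails for every
nonconstant step function and for every nonzero $V\in C_0^\infty(0,\pi)$. For
a bounded periodic potential that is not $C^\infty$, Theorem \ref{B} gives
$R_n^*=O(n\log n)$ along a subsequence.

3. {\it The hypotheses of Theorem \ref{A}.} If $V$ has bounded variation but
\eqref{hold} is not assumed, Lemma \ref{smooth} still shows that quadratic
growth forces $V$ to be $C^\infty$ outside the finite set $Z$. We do not know
whether \eqref{hold} can be omitted from the theorem.

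4. {\it Tri--diagonal matrices.} Our proofs use the differential equation, and
they do not apply to general entries $b_k$. Theorem \ref{A} does suggest what
separates the two kinds of behavior discussed in \cite{ADM}. {\em We
conjecture that for positive $b_k\asymp k^\alpha$, $0\le\alpha<2$, one has
$R_n\ge cn^{2-\alpha}$ if and only if $b_k^2=f(k)+O(e^{-c'k})$ for some $c'>0$
and some function $f$ that is analytic and $O(|k|^{2\alpha})$ near infinity in
a sector around the positive axis.}

\end{document}
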